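\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\n{\nabla}
\def\es{\,\lrcorner\;}
\def\we{\wedge}
\def\del{\partial}
\def\bdel{\bar\partial}
\def\e{\varepsilon}
\def\k{\mathfrak{k}}
\def\spl{\mathfrak{sp}}
\def\su{\mathfrak{su}}
\def\tr{\mathrm{tr}\,}
\def\id{\mathrm{id}}
\def\HM{\mathbb{H}}
\def\CM{\mathbb{C}}
\def\Th#1{\Theta^{(#1)}}
\def\w{{\rm w}}
\def\s{{\rm s}}
\def\ea{{\rm e}}
\def\no{{\rm n}}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Twistor forms on K\"ahler manifolds without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold of complex dimension $m\ge3$, all twistor
forms of degree $2\le p\le 2m-2$ are known to come from parallel forms and
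Hamiltonian 2--forms. We remove the compactness assumption. On an arbitrary
K\"ahler manifold, near every point of a dense open set, a twistor form is
a sum of members of six families. In particular we obtain non--parallel
twistor 2--forms on complete irreducible hyperk\"ahler manifolds of every
dimension.
\end{abstract}

\maketitle

\section{Introduction}

A vector field is conformal when its covariant derivative is determined by
its divergence and by the differential of the dual 1--form. The same
requirement makes sense in any degree and defines the {\it twistor forms},
or conformal Killing forms. The coclosed ones are the {\it Killing forms} of
K.~Yano \cite{yano}. The general notion is due to S.~Tachibana \cite{ta}
and T.~Kashiwada \cite{ka}. The equation is overdetermined, so one expects
a non--parallel solution to restrict a K\"ahler metric severely, even
locally. The known classification, however, rests on integration.

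S.~Yamaguchi \cite{yama} showed that Killing forms of degree at least two
on compact K\"ahler manifolds are parallel. A.~Moroianu and U.~Semmelmann
\cite{ms} proved that on a compact K\"ahler manifold $M^{2m}$, $m\ge3$, a
twistor form of degree $2\le p\le 2m-2$ is the sum of a parallel form, a
form built from a Hamiltonian 2--form in the sense of \cite{acg}, and a
so--called special $m$--form. P.-A.~Nagy and U.~Semmelmann \cite{ns} then
proved that special $m$--forms are parallel on compact manifolds. They also
determined the special $m$--forms locally under a non--degeneracy
assumption, and left the degenerate case open.

In this article we treat the same range of degrees and dimensions with no
assumption of compactness, completeness, holonomy or type. By Hodge duality
one may take $p\le m$. Our main result, Theorem~\ref{main}, says that near
every point of a dense open set a twistor $p$--form is a sum of forms of the
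following kinds:
\begin{enumerate}
\item {\it conical forms}, which are polynomials of degree at most two in a
cone vector field, with parallel coefficients;
\item forms of {\it Hamiltonian type}, as in \cite{ms} ($p$ even);
\item the {\it Calabi forms} of \cite{ns} ($p=m$);
\item {\it LeBrun forms}, on metrics built from an arbitrary K\"ahler
manifold of complex dimension $m-2$ and a positive harmonic function on a
domain in hyperbolic 3--space ($p$ even);
\item {\it Burns forms}, which are conformal images of forms of Hamiltonian
type, on Calabi metrics with flat fibres ($p$ even);
\item {\it Taub--NUT forms}, on certain hyperk\"ahler quotients of flat
space by a one--parameter group, and on products having a 4--dimensional
factor of this kind ($p=2$).
\end{enumerate}
In odd degree $p<m$ the result is global: all twistor forms are conical. On
the way we settle the case left open in \cite{ns}.

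The last three families have 4--dimensional ancestors. The fourth extends
the hyperbolic ansatz of C.~LeBrun \cite{leb}, whose twistor 2--forms are
discussed in \cite{gw}. The fifth uses the pairs of conformal K\"ahler
metrics given by the Calabi ansatz (cf.~\cite{mmp}). The sixth extends the
Killing 2--form of the Taub--NUT metric \cite{gr}. Its metrics include the
Taubian--Calabi metrics \cite{grg}, and the shape of its forms is the one
found on $\HM P^k$ in \cite{dp}. For $m\ge3$ we know of no earlier account
of the LeBrun forms, or of the Taub--NUT forms on irreducible manifolds.

The proof starts by splitting a twistor form into primitive components.
Its second derivatives turn out to behave as in flat space, up to a short
list of tensors. These are studied one at a time, using the Lie algebra
generated by the curvature at a point, as in the work of Z.~Szab\'o
\cite{sz}, and a pointwise identity (Lemma~\ref{div}) which takes the place
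of integration.

\section{Twistor forms on Riemannian manifolds}

We identify vectors and 1--forms. A $p$--form $u$ on a connected Riemannian
manifold $(M^n,g)$ is a {\it twistor form} if
\begin{equation}\label{tw}
\n_Xu=X\es A+X\we B
\end{equation}
for some forms $A$ and $B$. These are then multiples of $du$ and
$\delta u$, so $dA=0$ and $\delta B=0$. The Hodge dual of $u$ is a twistor
form, and $f^{p+1}u$ is a twistor form for the metric $f^2g$
(cf.~\cite{se}). With $A_X=\n_XA$ and $B_X=\n_XB$, the Ricci identity reads
\begin{equation}\label{ricci}
R_{X,Y}u=Y\es A_X-X\es A_Y+Y\we B_X-X\we B_Y .
\end{equation}
For any $p$--form $C$, the right hand side vanishes if
\begin{equation}\label{flat}
A_X=-X\we C,\qquad B_X=X\es C .
\end{equation}

\begin{ede}
Let $\xi$ be a vector field such that $\n\xi$ is the orthogonal projection
onto a parallel subbundle $T'$, and let $u_0,A_0,B_0,C$ be parallel forms.
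If $T'\ne TM$, assume that $C=0$ and that $X\es A_0=0=X\we B_0$ for
$X\perp T'$. Then
$$u=u_0+\xi\es A_0+\xi\we B_0+\xi\we(\xi\es C)-\tfrac12|\xi|^2C$$
is called a {\em conical form}.
\end{ede}

Such a form satisfies (\ref{tw}) and (\ref{flat}), with $A=A_0-\xi\we C$
and $B=B_0+\xi\es C$. Parallel forms are conical.

\begin{elem}\label{cone}
{\rm(i)} If $t$ is a real tensor field and $\n t$ is parallel, there is a
vector field $\xi$ for which $\n\xi$ is the projection onto
$\{X:\n_Xt=0\}^\perp$.

{\rm(ii)} A twistor form satisfying (\ref{flat}) with $C$ parallel is
conical.
\end{elem}
\begin{proof}
For (i), apply the pseudo--inverse of the parallel map $X\mapsto\n_Xt$ to
$t$. In (ii), if $C\neq0$, then $t=(A,B)$ gives $\n\xi=\id$. Subtracting
the quadratic term makes $A$ and $B$ parallel, and subtracting the linear
terms leaves a parallel form. If $C=0$, take $t=u$.
\end{proof}

\section{Twistor forms on K\"ahler manifolds}

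From now on $(M^{2m},g,J,\omega)$ is a connected K\"ahler manifold with
$m\ge3$, and $u$ is a real twistor $p$--form with $2\le p\le m$. A
statement holds {\it generically} if it holds near every point of a dense
open set.

Let $e_a$ be a unitary frame of $V=T^{1,0}M$ and $\theta^a$ the dual frame.
The form $\theta_a=\overline{\theta^a}$ is identified with $e_a$, so that
$\Lambda^{r,s}=\Lambda^rV^*\otimes\Lambda^sV$. We write $\n_a,\iota_a$ for
derivative and contraction along $e_a$, and $\n^a,\iota^a$ for those along
$\bar e_a$. Repeated indices are summed. A tensor is {\it holomorphic} if
it is killed by all $\n^a$. We have $[\n_a,\n_b]=0$, and
$R_a{}^d=[\n_a,\n^d]$ acts on $V$ by $R_a{}^de_b=R_{ab}^{dc}e_c$. The tensor
$R_{ab}^{dc}$ is a Hermitian endomorphism of $S^2V$, whose value on two
vectors is written $R(a,b)$. The Ricci endomorphism is $\rho=R_a{}^a$, and
$a\cdot b=a\otimes b+b\otimes a$.

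Let $L$ be the wedge product with $\theta^a\we\theta_a=-i\omega$, and let
$P^{r,s}$, $r+s\le m$, be the bundle of primitive $(r,s)$--forms. We have
$[\iota_a,L]=\theta_a\we$ and $[\iota^a,L]=-\theta^a\we$. On $P^{r,s}$, with
$\ell=m-r-s+1$, the primitive parts $\e^a,\e_a$ of the wedge products are
given by
\begin{equation}\label{eps}
\theta^a\we\;=\e^a+\tfrac1\ell L\iota^a,\qquad
\theta_a\we\;=\e_a-\tfrac1\ell L\iota_a .
\end{equation}
The bundle $V^*\otimes P^{r,s}$ is the sum of $P^{r+1,s}$, $P^{r,s-1}$ and,
if $r\ge1$, the Cartan product, of highest weight
$(2,1^{r-1},0,\dots,0,(-1)^s)$. Accordingly we define operators on
primitive forms by
$$\n_a\alpha=\iota_a\del_+\alpha+\e_a\del_-\alpha+T_a\alpha,\qquad
\n^a\alpha=\iota^a\bdel_+\alpha+\e^a\bdel_-\alpha+\bar T^a\alpha ,$$
with $T=0$ if $r=0$ and $\bar T=0$ if $s=0$.

\begin{elem}\label{ident}
The following relations and their conjugates hold on $P^{r,s}$:
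$$\del_+^2=\del_-^2=0,\qquad
\del_+\bdel_++\bdel_+\del_+=0=\del_-\bdel_-+\bdel_-\del_- .$$
If $r+s<m$, then also $(\ell+1)\del_-\del_++\ell\,\del_+\del_-=0$ and
\begin{equation}\label{lap}
\tfrac{(s+1)(\ell+r)}{\ell}\del_-\bdel_+
+\tfrac{s(\ell+1+r)}{\ell+1}\bdel_+\del_-
=\tfrac{(r+1)(\ell+s)}{\ell}\bdel_-\del_+
+\tfrac{r(\ell+1+s)}{\ell+1}\del_+\bdel_- .
\end{equation}
If $r\ge1$ and $T\alpha=0$, then $T\del_+\alpha=T\del_-\alpha=0$.
\end{elem}
\begin{proof}
By (\ref{eps}),
$$\del=(r+1)\del_++\tfrac{\ell+1+r}{\ell+1}L\del_-,\qquad
\bdel=(s+1)\bdel_+-\tfrac{\ell+1+s}{\ell+1}L\bdel_- ,$$
and the relations are the primitive components of $d^2=0$. If $T\alpha=0$,
the terms $\iota_aT_b\del_+\alpha$ and $\e_aT_b\del_-\alpha$ of
$\n_b\n_a\alpha$ are of irreducible types which occur in no other term. So
both are symmetric in $a,b$. But their skew--symmetrizations are injective,
being non--zero on the highest weight vectors (take $b=1$ and $a=2$,
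resp.~$a=r+1$).
\end{proof}

We call a lattice point $(r,s)$ with $r,s\ge0$, $r+s\le m$ {\it black} if
$r+s\equiv p$ mod $2$, and {\it white} otherwise. Decompose into primitive
forms
$$u=\sum_{\rm black}L^ku_{r,s},\qquad A=\sum_{\rm white}L^jA_{r,s},\qquad
B=\sum_{\rm white}L^{j-1}B_{r,s},$$
where $2k=p-r-s$, $2j=p+1-r-s$, and $B_{r,s}=0$ if $j=0$. At each white
point put $j'=j+m-p$ and, omitting the indices $r,s$,
$$S=B+jA,\quad W=B-jA,\quad E=\frac{j'A-B}{j+j'},\quad
N=\frac{j'A+B}{j+j'} .$$
For $j\ge1$, one of $S,N$ together with one of $W,E$ determines $A$ and
$B$. By (\ref{eps}), the twistor equation becomes
\begin{equation}\label{comp}
\n_au_{r,s}=\iota_aE_{r+1,s}+\e_aS_{r,s-1},\qquad
\n^au_{r,s}=\iota^aN_{r,s+1}+\e^aW_{r-1,s}.
\end{equation}

Fix a black point $(r,s)$. If $Y$ is one of the six letters above, the
components of $\n Y$ of type $P^{r,s}$ come from the four neighbours:
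$$Y^\w=\del_+Y_{r-1,s},\quad Y^\s=\bdel_+Y_{r,s-1},\quad
Y^\ea=\bdel_-Y_{r+1,s},\quad Y^\no=\del_-Y_{r,s+1}.$$
In the model case (\ref{flat}), with $C=\sum L^kC_{r,s}$, they are
\begin{equation}\label{table}
\begin{aligned}
A^\no&=A^\ea=-C_{r,s},& B^\no&=-B^\ea=kC_{r,s},\\
A^\w&=-A^\s=\tfrac1\ell C_{r,s},\quad& B^\w&=B^\s=(1-\tfrac k\ell)C_{r,s}.
\end{aligned}
\end{equation}
In general we write $\n'_XA=\n_XA+X\we C$ and $\n'_XB=\n_XB-X\es C$, and
use $\n'$ in the same way for the components and their combinations.

\begin{epr}\label{prol}
There is a real $p$--form $C$ such that $\n'A$ and $\n'B$ consist only of
the following terms and their conjugates.

{\rm(i)} At a white point $(1,s)$, a Cartan term $\Th s=TE=T\del_+u_{0,s}$,
with $TS=0$. Hence $TW=-(p-s)\Th s$ and $TN=\frac{m-p}{m-s}\Th s$.

{\rm(ii)} At $(0,1)$ if $p$ is even, and at $(0,m-1)$ if $p=m$, a term with
$\n'_aW=\iota_a\Xi$ and $\n'_aS=0$. Here $\Xi$ is primitive of type $(1,1)$,
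resp.~$(1,m-1)$. In the first case $\n'^aS_{1,0}=\iota^a\Xi$.
\end{epr}
\begin{proof}
By (\ref{comp}) and Lemma~\ref{ident}, $TS_{r,s}=0$ for $r\ge1$ and
$TE_{r,s}=0$ for $r\ge2$. This settles the Cartan terms. Now let $(r,s)$ be
black, $r\le s$ and $q=r+s$. Lemma~\ref{ident}, applied to $u_{r,s}$ and to
the nearby components of $u$, gives the following relations whenever the
neighbours involved exist:
\begin{align}
&S^\no=W^\ea=0,\qquad E^\w=0\ \ (r\ge2),\qquad N^\s=0\ \ (s\ge2),\label{ra}\\
&\ell S^\w+(\ell+1)E^\no=0,\qquad \ell W^\s+(\ell+1)N^\ea=0,\label{rb}\\
&N^\w+E^\s=0,\qquad W^\no+S^\ea=0.\label{rc}
\end{align}
For $q<m$ we also have
\begin{equation}\label{rd}
\tfrac{(s+1)(\ell+r)}{\ell}N^\no+\tfrac{s(\ell+1+r)}{\ell+1}S^\s
=\tfrac{(r+1)(\ell+s)}{\ell}E^\ea+\tfrac{r(\ell+1+s)}{\ell+1}W^\w .
\end{equation}
If $q=p+2$, only $A^\w$ and $A^\s$ occur, and they vanish by (\ref{ra}) and
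(\ref{rc}). Let $q\le p$. The values (\ref{table}) satisfy all the
relations, so we may subtract them, for any choice of $C_{r,s}$.

Suppose $q<m$, and choose $C_{r,s}$ so that $A^\ea=0$. Then $B^\ea=0$ and
$W^\s=0$. If $s\ge2$, it follows that $A^\s=B^\s=0$. We claim that
$A^\no=B^\no=0$. For $k\ge1$ this follows from $S^\no=W^\no=0$. For $k=0$
we have $B^\no=0$ and $E^\no=N^\no=A^\no$, and either $s\ge2$ or $r=s=1$.
If $r=0$, then (\ref{rd}) gives the claim. If $r\ge1$, the first relation
(\ref{rc}) reads $(\ell+1)S^\w+(\ell-1)(S^\s-W^\w)=0$. So by (\ref{rb}),
$S^\s-W^\w$ is a positive multiple of $A^\no$. By (\ref{rd}) it is a
negative multiple, and the claim follows. Now (\ref{rb}) gives $S^\w=0$,
and (\ref{rd}) becomes $s(\ell+1+r)S^\s=r(\ell+1+s)W^\w$. Thus everything
vanishes, except for $\Xi=W^\w=S^\s$ at $(1,1)$.

If $q=p=m$, only the western and southern neighbours exist, with $2N=S$ and
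$2E=-W$. Choose $C_{r,s}$ so that $W^\s=0$. As $s\ge2$, we get $S^\s=0$,
$S^\w=0$, and $W^\w=0$ unless $r=1$.

The points with $r>s$ are handled by conjugation. For $r=s$ the conclusion
determines $C_{r,s}$ and is invariant under conjugation, so $C$ is real.
\end{proof}

Since $C$ does not contribute to (\ref{ricci}), differentiating
(\ref{comp}) gives
\begin{equation}\label{curv}
R_a{}^du_{r,s}=\iota^d\n'_aN_{r,s+1}+\e^d\n'_aW_{r-1,s}
-\iota_a\n'^dE_{r+1,s}-\e_a\n'^dS_{r,s-1}.
\end{equation}
We read off the cases which will be needed.

\begin{ecor}\label{F}
{\rm(a)} $R\,u_{0,s}=0$ for $s\ge3$, while
$$R_a{}^du_{2,0}=-p\,\theta^d\we\Th0_a,\qquad
R_a{}^du_{1,0}=\tfrac{m-p}{m-1}\,\iota^d\Th1_a .$$

{\rm(b)} For $1\le s\le p-2$,
$$R_a{}^du_{2,s}=-(p-s)\,\e^d\Th s_a+\iota_a(\cdots)+\e_a(\cdots).$$
The last two terms vanish if $s\ge3$, or if $s=1$, $p<m$ and $\Th3=0$. For
$s=2$ their sum is, up to sign, the conjugate of the first term with $a,d$
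interchanged.

{\rm(c)} If $3\le p<m$, then $R_a{}^du_{1,p-1}=\iota^d\Th p_a$, provided
that $\Th1=0$ when $p=3$.
\end{ecor}

\begin{elem}\label{dC}
$\del_-C_{r,s}=0$ unless $(r,s)=(0,m)$, and $\del_+C_{r,s}=0$ unless
$(r,s)=(0,0)$.
\end{elem}
\begin{proof}
Proposition~\ref{prol} and (\ref{table}) give
\begin{equation}\label{C}
C_{r,s}=-\del_-E_{r,s+1}\ \ (r+s<m),\qquad
C_{r,s}=\tfrac{\ell}{\ell+1}\del_+S_{r-1,s}\ \ (r\ge1).
\end{equation}
Together with $\del_-S=0$ and Lemma~\ref{ident}, this leaves only
$\del_+C_{0,s}$ for $1\le s<m$. If $s\le p-2$, apply (\ref{lap}) to
$S_{1,s}$. The first three terms vanish by the cases just treated and their
conjugates, and $\bdel_-S_{1,s}=-(p-s)C_{0,s}$. If $s=p<m$, then $C_{0,p}$
is a multiple of $\bdel_+S_{0,p-1}$, so $\del_+C_{0,p}$ is a multiple of
$\bdel_+C_{1,p-1}=0$.
\end{proof}

We end this section with some general facts on the curvature.

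\begin{elem}\label{div}
Let $t$ be a tensor field and $F_a^d=R_a{}^dt$. If $\n^aF_a^d=0$ and
$\n_dF_a^d=0$ on an open set, then $F=0$ there.
\end{elem}
\begin{proof}
In $0=[\n_d,\n^a]F_a^d$, the two Ricci terms coming from the indices of $F$
cancel. Hence $R_d{}^aR_a{}^dt=0$. Since $R_d{}^a$ is the adjoint of
$R_a{}^d$, the scalar product with $t$ gives $|F|^2=0$.
\end{proof}

\begin{elem}\label{gamma}
Let $\alpha$ be an $(r,0)$--form with $\n_a\alpha=\iota_a\gamma$, $r\ge1$.
If $\n_b(R_a{}^d\alpha)$ is symmetric in $a,b$, then $R\gamma=0$.
\end{elem}
\begin{proof}
By the Bianchi identities $\iota_bR_a{}^d\gamma$ is symmetric in $a,b$. It
is skew in $b$ and the next argument, so it vanishes.
\end{proof}

Let $\k$ be the Lie algebra generated by the operators $R_{X,Y}$ at a
point. The first Bianchi identity gives orthogonal decompositions
$V=V_0\oplus V_1\oplus\dots\oplus V_l$, $R=\sum R_i$ and
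$\k=\bigoplus\k_i$. Here $V_0$ is the nullity, $R_i$ is a curvature tensor
on $V_i$, and $\k_i$ acts irreducibly on the underlying real space $T_i$.
By the theorem of Simons \cite{si}, either $\k_i$ is transitive on the unit
sphere, or $R_i$ is the curvature of an irreducible symmetric space. Hence
{\it $\k_i$ contains $J|_{T_i}$ if $\rho|_{V_i}\ne0$, and is $\su(V_i)$ or
$\spl(V_i)$ otherwise}. We call $\k$ irreducible if $V=V_1$.

Generically the $V_i$ are smooth subbundles (cf.~\cite{sz}). For
$X,Y\in T_i$ and $Z,Z'\perp T_i$, $i\ge1$, the $T_i$--component of the
second Bianchi identity is $R_{X,Y}\n_ZZ'=0$. Thus
\begin{equation}\label{szabo}
\n_Z\ \hbox{ preserves }V_i\hbox{ and }V_i^\perp\quad\hbox{for }Z\perp T_i .
\end{equation}
In particular all $V_i$ are parallel if $V_0=0$.

\section{Conformally related K\"ahler metrics}

In this section $p=2k$ is even and we study
$\Th0_{ab}=\n_a\n_bu_{0,0}$. We first describe two constructions. In both,
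$(M_0,g_0,\omega_0)$ is a K\"ahler manifold of the appropriate dimension.

Let $g_H=t^{-2}(dx^2+dy^2+dt^2)$ be the hyperbolic metric, $v>0$ a locally
defined harmonic function for $g_H$, and $\vartheta$ a connection form with
$d\vartheta=2\omega_0+*dv$. Then
\begin{equation}\label{lebrun}
g=t^2(g_0+v\,g_H+v^{-1}\vartheta^2),\qquad
\omega=t^2\omega_0+t\,dt\we\vartheta+v\,dx\we dy
\end{equation}
is a K\"ahler structure. Indeed $d\omega=0$, and the $(1,0)$--forms of
$M_0$ generate, with $dx+i\,dy$ and $v\,dt/t+i\vartheta$, a differential
ideal. Any other oriented half--space model, with height function $t'$,
gives a K\"ahler form $\omega'$ for the metric $(t'/t)^2g$. Hence
$(t/t')^{2k+1}\omega'^k$ is a twistor form for $g$.

\begin{ede}
A {\em LeBrun form} is a linear combination of the forms
$(t/t')^{2k+1}\omega'^k$.
\end{ede}

The functions $f=1/t'$ span the 4--dimensional space with basis $1/t$,
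$x/t$, $y/t$, $(x^2+y^2+t^2)/t$. Expanding $\omega'^k$ shows that the
LeBrun forms are
\begin{equation}\label{lform}
t^{2k+1}\Big(f\omega_0^k+k(k-1)f\,\omega_0^{k-2}\we{\rm vol}
-k\,\omega_0^{k-1}\we(df\we\vartheta+v*df)\Big),
\end{equation}
with $f$ in this space and vol the volume form of $vg_H+v^{-1}\vartheta^2$.
The primitive $(2,0)$--component of (\ref{lform}) vanishes only if
$df\we dt=0$, i.e.~if $f$ is a multiple of $1/t$. So these components form
a real vector space of dimension three.

The second construction is the Calabi ansatz with profile $\chi(z)>0$,
$$g=z\,g_0+\chi^{-1}dz^2+\chi\,\vartheta^2,\qquad d\vartheta=\omega_0,\qquad
\omega=d(z\vartheta).$$
If $e\in V$ is tangent to the fibre and $b\perp e$, its curvature satisfies
\begin{equation}\label{calabi}
R(e,e)=-\tfrac14\chi''\,e\cdot e,\qquad
R(e,b)=-\tfrac12(\chi/z)'\,e\cdot b .
\end{equation}
The metric $g_-=z^{-2}g$ is of the same form in the variable $y=1/z$, with
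profile $y^2\chi(1/y)$. If $\chi=c_1z+c_0$, this profile is $c_1y+c_0y^2$.
In that case the curvature of $g_-$ satisfies
\begin{equation}\label{null}
R(e,b)=-\tfrac{c_0}2\,e\cdot b\qquad\hbox{for all }b\in V .
\end{equation}

\begin{ede}
A $2k$--form is of {\em Hamiltonian type} if it is locally equal to
$\omega^{k-1}\we(\psi-\frac1{2k}\langle\psi,\omega\rangle\omega)+c\,\omega^k$.
Here $c$ is a constant and $\psi$ is a Hamiltonian 2--form, i.e.~a real
$(1,1)$--form with $2\n_X\psi=df\we JX-Jdf\we X$, where
$f=\langle\psi,\omega\rangle$. A {\em Burns form} is a form $z^{2k+1}u_-$,
where $\chi=c_1z+c_0$ with $c_0\ne0$, and $u_-$ is of Hamiltonian type for
$g_-$.
\end{ede}

Forms of Hamiltonian type are twistor forms, by a local computation in
\cite{ms}. Hence so are Burns forms.

In the rest of this section $i,j,k,l\in\{1,2\}$ and $\mu,\nu\ge3$ are
frame indices.

\begin{elem}\label{rank2}
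Let $\sigma$ be a $(2,0)$--form with $T\sigma=0$ and
$R_a{}^d\sigma=\theta^d\we\Theta_a$, where $\Theta_{ab}=\n_a\n_bf$ for a
complex function $f$ and $\Theta$ has no zeros. Then $\bar\sigma$ is
holomorphic and spans $\Lambda^2D$ for a subbundle $D\subset V$ of rank
two. The curvature preserves $S^2D$ and $S^2D^\perp$. In a suitable frame
with $e_1,e_2\in D$ there is $h={\rm diag}(\lambda_1,\lambda_2)$, with
$\lambda_1=-\lambda_2\ne0$, such that
\begin{equation}\label{shape}
R(e_i,e_\mu)=\lambda_i\,e_i\cdot e_\mu,\qquad R_{ik}^{jk}=h_i^j .
\end{equation}
Let $\beta_{ai}$ be the $D^\perp$--component of $\n_ae_i$. Then at each
point there is an $i$ with $\beta_{1i}=\beta_{2i}=0$.
\end{elem}
\begin{proof}
In components the hypothesis is
\begin{equation}\label{hyp}
-R_{ab}^{de}\sigma_{ec}+R_{ac}^{de}\sigma_{eb}
=\delta_b^d\Theta_{ac}-\delta_c^d\Theta_{ab}.
\end{equation}
Multiplying by $\sigma_{df}$ and skew--symmetrizing in $b,c,f$ gives
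$\sigma\we\Theta_a=0$. So $\sigma$ has rank two and $\Theta$ is supported
on the corresponding plane $D$. Write $\Theta_{ik}=-h_i^j\sigma_{jk}$. Then
$h$ is trace--free. Taking $b=\mu$, $c=k$ in (\ref{hyp}) gives
$R_{a\mu}^{dj}=\delta_\mu^dh_a^j$, so $h$ is Hermitian, and taking $b=1$,
$c=2$ gives $R_{ik}^{jk}=h_i^j$. This proves the statements on $R$.

The operators $R_\mu{}^i$ and their adjoints generate $\mathfrak{sl}(V)$,
and $\rho|_D=(m-1)h$. Hence $\k=\mathfrak u(m)$, and Lemma~\ref{gamma}
gives $\n_a\sigma=0$. Thus $\n^a$ preserves $D$ and $\n_a$ preserves
$D^\perp$. The $S^2D^\perp$--component of the Bianchi identity
$(\n_lR)(e_\mu,e_i)=(\n_\mu R)(e_l,e_i)$ is
$R(\beta_{li},e_\mu)=\lambda_i\,\beta_{li}\cdot e_\mu$. Therefore
$(\lambda_1-\lambda_2)\,\beta_{k1}\cdot\beta_{l2}=0$, which is the last
claim.
\end{proof}

\begin{epr}\label{theta0}
Generically on the set where $\Th0\ne0$, one of the following holds.

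{\rm(i)} The metric is of the form (\ref{lebrun}), and $\Th0=0$ after a
LeBrun form is subtracted from $u$.

{\rm(ii)} The metric is given by the Calabi ansatz with $\chi=c_1z+c_0$,
$c_0\ne0$, and every twistor $p$--form of $g_-$ has $\Th0=0$.
\end{epr}
\begin{proof}
Apply Lemma~\ref{rank2} to $\sigma=u_{2,0}$, and put $\lambda=\lambda_1$.
For $\gamma\in D^*$ define the trace--free tensor
$$\Psi(\gamma)_{ik}^j=R_{ik}^{jl}\gamma_l-\gamma_ih_k^j-\gamma_kh_i^j .$$
Generically, $\Psi$ has a kernel either everywhere or nowhere.

\smallskip
{\it Case 1: $\Psi(\gamma)=0$ for some $\gamma\ne0$.} In a unitary frame of
$D$ with $\gamma=\theta^1$ we find $R_{12}^{11}=h_2^1$ and
$R_{11}^{21}=2h_1^2$. These numbers are conjugate, so $h$ is diagonal in
this frame. Put $e=e_2$ and $H=e^\perp$. Then $\Psi(\theta^1)=0$ and
(\ref{shape}) give
$$R(e,e)=0,\qquad R(e,b)=-\lambda\,e\cdot b,\qquad
R(e_1,b)=\lambda\,e_1\cdot b\qquad(b\in H).$$
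Let $\Gamma_a$ be the $H$--component of $\n_ae$, and $\Gamma'_a(b)\,e$ the
component of $\n_ab$ along $e$. The identity $(\n_bR)(e,e)=(\n_eR)(e,b)$
reads
$$2\lambda\,e\cdot\Gamma_b=-e(\lambda)\,e\cdot b-\lambda\Gamma'_e(b)\,e\cdot e
-\lambda\,\Gamma_e\cdot b-R(\Gamma_e,b).$$
Hence $\Gamma'_e=0$ and $\Gamma_b=e(\log z)\,b$, where $z=|\lambda|^{-1/2}$.
Taking $b=e_1$ we also get $\Gamma_e=0$. For $b,c\in H$, the components of
$(\n_cR)(e,b)=(\n_eR)(c,b)$ in $e\cdot V$ then give $\Gamma'_c=0$ and
$c(\lambda)=0$.

So $e$ spans a holomorphic, totally geodesic foliation, and $\omega|_H/z$ is
closed. Generically $dz\ne0$, since $H$ is not parallel. Finally
$[\n_e,\n_b]e=0$ gives $\n_e\n_ez=0$, so $z$ is a Killing potential, and
$|dz|$ is constant along $H$. This is the Calabi ansatz. By (\ref{calabi}),
$\chi=c_1z+c_0$ with $c_0\ne0$.

It remains to see that (\ref{null}) and (\ref{shape}) cannot hold for the
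same metric. Taking $b=e_1,e_2$ in (\ref{null}) would give $e\in D$, and
$b=e_\mu$ would give $he=-\frac{c_0}2e$. The trace over $D$ would give
$he=-\frac{3c_0}2e$, a contradiction. This proves (ii).

\smallskip
{\it Case 2: $\Psi$ is injective.} Let $\tilde\n$ be the induced connection
on $D$, and $\beta_a^\nu=\beta_{ak}^\nu\theta^k\in D^*$. The components
of the second Bianchi identity with upper indices $j\nu$ and $jk$ are
\begin{gather}
\Psi(\beta_l^\nu)_{ik}^j=\Psi(\beta_i^\nu)_{lk}^j,\label{b1}\\
\Psi(\beta_\mu^\nu)_{li}^j=\delta_\mu^\nu\,\tilde\n_lh_i^j,\qquad
\tilde\n_\mu h=0,\qquad\tilde\n_\mu(R|_{S^2D})=0 .\label{b2}
\end{gather}
The Codazzi equation is $\n^d\beta_{ai}^\nu=-R_{ai}^{d\nu}$.

We show first that $\beta_{li}=0$. Otherwise we may assume on an open set
that $\beta_{l2}=0$ for $l=1,2$, while $b_l=\beta_{l1}^\nu$ is a non--zero
covector for some $\nu$. By (\ref{b1}), and since $\Psi(\theta^1)$ is
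trace--free,
$$\Psi(\theta^1)_{ik}=\kappa\,b_ib_k\,(b_2e_1-b_1e_2),\qquad\kappa\ne0 .$$
As $R$ is Hermitian, $c=\kappa b_1^2b_2$ is real and
$\kappa b_1b_2^2=-\bar\kappa\bar b_1^3$. Multiplying by $b_1\bar b_2$ gives
$c|b_2|^2=-c|b_1|^2$. Hence $c=0$, and then $b_1=0$. So $\beta_{11}=0$ and
$R_{22}^{11}=\kappa b_2^3\ne0$. By the Codazzi equation,
$\beta|_{D\otimes D}$ is holomorphic with values in $V/D$. Its left and
right kernels $\CM e_1$ and $\CM e_2$ are therefore holomorphic. Being
orthogonal, they are $\tilde\n$--parallel. The Gauss equation now gives
$R_{22}^{11}=\langle\beta_{22},\beta_{11}\rangle=0$, a contradiction.

Thus $D$ is totally geodesic. By (\ref{b2}),
$\beta_\mu^\nu=\delta_\mu^\nu\beta$ for some $\beta\in D^*$, and
$\tilde\n_ah=\Psi(\beta)_a$ for all $a$, where $\Psi(\beta)_\mu=0$. Since
$\tilde\n$ has no curvature of type $(2,0)$, we get
$\Psi(\tilde\n_\mu\beta)=0$, i.e.~$\tilde\n_\mu\beta=0$. Together with
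$[\n_l,\n_\mu]e_i=0$ and the Codazzi equation, this determines the
derivative of $\beta$ as a $(1,0)$--form on $M$:
$$\n_a\beta_b=-\beta_a\beta_b,\quad \n^j\beta_i=-h_i^j,\quad
\n^\nu\beta_\mu=|\beta|^2\delta_\mu^\nu,\quad\n^\nu\beta_i=\n^j\beta_\mu=0.$$
Hence $\beta=\del\log z$ for a Killing potential $z$, and generically
$\beta\ne0$. The form $\omega_0=\omega|_{D^\perp}/z$ is closed, and is a
K\"ahler form on the local leaf space of $D$.

By the Gauss equation and (\ref{shape}), the curvature of $\Lambda^2D$ is
$-\n^d\n_a\log z$. So $\Lambda^2D$ has a holomorphic section $\bar\sigma_0$
with $|\sigma_0|^2=z$. It satisfies $\n^d\sigma_0=\theta^d\we\eta$, where
$\eta=\bar\beta\es\sigma_0$. From $[\n^d,\n^e]\sigma_0=0$ we see that
$\eta$ is holomorphic. Since $\sigma_0$ is proportional to $\sigma$, the
formula for $R_a{}^d\sigma$ shows that $\n_a\eta_b$ is symmetric. Thus
$\eta=dw$ for a holomorphic function $w=x+iy$.

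Put $t=\sqrt z$. The forms $dx,dy,dt,Jdt$ are orthogonal and of equal
length. With $v=|dt|^{-2}$ and $\vartheta=v\,Jdt/t$ we obtain
(\ref{lebrun}). The function $v$ is constant along $D^\perp$ and along the
Killing field $Jdz$, so it depends only on $x,y,t$. From $d\omega=0$ we get
$d\vartheta=2\omega_0+*dv+dt\we\alpha$ with $\alpha\perp dt,Jdt$. The
integrability of $J$ forces $\alpha=0$, and so $v$ is harmonic.

It remains to count the possible components $u_{2,0}$ with values in
$\Lambda^2D^*$. Those of LeBrun forms are among them. Since $Tu_{2,0}=0$,
each is of the form $\sigma=\bar F\sigma_0$ with $F$ holomorphic. The tensor
$$G_b^e=\n^e\n^d\sigma_{db}
=\bar F^{de}(\sigma_0)_{db}+m\bar F^ew_b-\bar F^dw_d\,\delta_b^e ,$$
where indices on $F$ and $w$ denote derivatives, equals $(m-1)\n^eW_{1,0}$.
By Proposition~\ref{prol} it is a constant multiple of $C_{1,1}$. As $C$ is
real, we may assume that $G$ is Hermitian, after absorbing in $F$ a fixed
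constant which depends only on $p$.

Now $G_\mu^j=0$, so $G_k^\mu=0$, which means $F_{j\mu}=-m\beta_jF_\mu$.
Applying $\n^l$ gives $h_j^lF_\mu=m\,h_j^lF_\mu$, so $F_\mu=0$. Applying
$\n^\mu$ to this gives $dF\perp\beta$, so $F=F(w)$. Then
$G_\mu^\nu=-\overline{F'}\,|dw|^2\delta_\mu^\nu$ shows that $F'$ is a real
constant. The possible components thus form a real space of dimension at
most three, and all of them come from LeBrun forms. After a subtraction
$u_{2,0}=0$, and $\Th0=0$ by Corollary~\ref{F}.
\end{proof}

\section{Degrees greater than two}

The aim of this section is the following vanishing result.

\begin{epr}\label{vanish}
Let $p\ge3$, and assume $\Th0=0$ if $p$ is even. Then $\Th s=0$ for all $s$.
\end{epr}

It suffices to prove this generically. We keep its hypotheses in
Lemmas~\ref{nullity} to~\ref{most}. By Corollary~\ref{F}, $R\,u_{0,s}=0$ for
$s\ge2$, and also for $s=1$ if $p=m$. We regard $\Th s$ as the trace--free
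part of $\n_a\n_bu_{0,s}\in S^2V^*\otimes\Lambda^sV$.

\begin{elem}\label{nullity}
At a point where $V_0\ne0$ we have $\Th s=0$ for $s\le p-2$.
\end{elem}
\begin{proof}
Let $e$ and $e'=Je$ be real unit vectors in the nullity, and let
$X\in\{e,e'\}$. Wedge (\ref{ricci}) with $Y$, resp.~contract it with $Y$,
and sum over an orthonormal basis. Since $dA=0$ and $\delta B=0$, this gives
$A_X=X\we C_1$ and $B_X=X\es C_2$, with $C_1,C_2$ independent of $X$.

We may subtract from $(A_Y,B_Y)$ terms of the form (\ref{flat}), and so
assume $C_2=0$. Then (\ref{ricci}) for the pair $e,e'$ shows that
$C_1=D_0+e\we e'\we D_2$, where $D_0,D_2$ do not involve $e,e'$. A second
subtraction gives $A_X=B_X=0$ for $X=e,e'$. Now (\ref{ricci}) implies
$X\es A_Y=0=X\we B_Y$ for all $Y$. Thus $A_Y$ does not involve $e,e'$, and
$B_Y=e\we e'\we b_Y$.

For $e_a,e_c\perp e$, equation (\ref{ricci}) gives
$\theta_c\we b_a=\theta_a\we b_c$. Hence $\theta_a\we b_a$ (no summation) is
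divisible by all $m-1$ forms $\theta_c$. Its degree is $p-2<m-1$, so it
vanishes. By polarization $\theta_c\we b_a=0$, and so $b_a=0$. The original
$\n_YB$ is therefore of the form $Y\es D$. In particular
$TB_{1,s}=-\frac{p-s}2\Th s$ vanishes.
\end{proof}

\begin{elem}\label{tools}
Let $1\le s\le p-2$ and $\Theta=\Th s$.

{\rm(i)} If $\k$ preserves a proper subspace $V'\subset V$, then
$a\we\Theta(a,a)=0$ for all $a\in V'$.

{\rm(ii)} Suppose that $s\ge2$, or that $p<m$ and $\Th3=0$. If
$\n^a\Theta_a=0$ on an open set, then $\Theta=0$ there.
\end{elem}
\begin{proof}
(i) Let $U\subset V$ be a subspace of codimension $s$ containing $a$. The
map $\Lambda^{2,s}\to\Lambda^2U^*\otimes\Lambda^s(V/U)$ kills the images of
$L$ and $\e_a$. Apply it to Corollary~\ref{F}(b) with $e_d\perp V'$, and
evaluate on $a$ and $b\in U$. This gives $\theta^d(b)\,\Theta(a,a)=0$ in
$\Lambda^s(V/U)$. As $\dim U\ge2$, the image of $\Theta(a,a)$ vanishes for
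generic $U\ni a$, hence for all $U\ni a$. This is the claim.

(ii) The tensor $\e^d\n_d\Theta_a\in V^*\otimes P^{2,s}$ is an equivariant
image of $\n_a\n_b\n_cu_{0,s}\in S^3V^*\otimes\Lambda^sV$. The highest
weights of the first space have positive second entry, and those of the
second space do not. So this tensor vanishes. Both divergences of
$R_a{}^du_{2,s}$ are therefore zero, and $R\,u_{2,s}=0$ by
Lemma~\ref{div}. The map $\Theta\mapsto\e^d\Theta_a$ is injective, and for
$s=2$ the conjugate term is of a different type. Hence $\Theta=0$.
\end{proof}

\begin{elem}\label{most}
$\Th s=0$ for $s\ge2$. Moreover $\Th1=0$ if $p=m$, and at all points where
$\k$ is reducible.
\end{elem}
\begin{proof}
Put $\pi=u_{0,s}$ and $\Theta=\Th s$. For $s\le p-2$ we may assume $V_0=0$,
which is an open condition.

Let $s=1$. If $p=m$, then $\pi=0$. If $p<m$, Corollary~\ref{F}(a) shows that
$\Theta\in\bigoplus S^2V_i^*\otimes V_i$. When $\k$ is reducible,
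Lemma~\ref{tools}(i) says that each summand is pure trace, so $\Theta=0$.

Let $2\le s\le p-2$. Generically $M=M'\times M''$, where $M'$ is
Ricci--flat and $\k$ contains the complex structure of $M''$. The forms
$\pi$ and $N_{0,s+1}$ are killed by $R$, the latter by Lemma~\ref{gamma}.
So they lie in the exterior algebra of $V'=T^{1,0}M'$. By (\ref{comp}),
$\pi$ is holomorphic along $M''$. If $V'\ne0$, Lemma~\ref{tools}(i) gives
$\n_a\n_b\pi=0$ along $M''$. The coefficients of $\pi$ in a frame of $M'$
thus have parallel differentials on $M''$. As there is no nullity, they are
constant on $M''$. It follows that $\rho$ acts trivially on
$E_{1,s}=\del_+\pi$.

On the other hand, by Proposition~\ref{prol}, $[\n^a,\n_a]E_{1,s}$ is the
sum of $\n^a\Theta_a$ and of multiples of $\del_+C_{0,s}$,
$\del_-C_{1,s+1}$, $\bdel_+C_{1,s-1}$ and $\bdel_-C_{2,s}$. These vanish by
Lemma~\ref{dC}. So $\n^a\Theta_a=0$, and Lemma~\ref{tools}(ii) applies.

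Finally let $s=p$, so that $p<m$. If $p=3$ and $\k$ is irreducible, then
$\pi=0$. Otherwise Corollary~\ref{F}(c) applies. It shows that $\Theta$,
viewed as an endomorphism in one lower and one upper index, takes values in
$\k\otimes\CM$. Hence $\Theta$ is a sum of trace--free tensors
$\Theta_i\in S^2V_i^*\otimes\Lambda^pV_i$, $i\ge1$. If $\dim V_i\le p$, there
are no such tensors. If $\k_i=\spl(V_i)$, lower the indices with the
symplectic form. Then $\Theta_i$ is symmetric in one pair of indices and
skew in an overlapping pair, so it vanishes. In the remaining cases
$\pi\in\Lambda^pV_i^\perp$. Since $p\ge3$, its second derivative has no
component in $\Lambda^pV_i$. Then $\Theta_i$ is pure trace, hence zero.
\end{proof}

The next lemma holds for $p=2$ as well.

\begin{elem}\label{Cpar}
Suppose that $\Th s=0$ for all $s\ne1$, and also for $s=1$ if $p=m$. Then
$C_{r,s}$ is parallel for $r+s\ge2$, except possibly for $C_{0,m}$ and
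$C_{m,0}$, where still $\n_aC_{m,0}=0$. If $\Th1=0$, then $C_{1,0}$ and
$C_{0,1}$ are parallel too.
\end{elem}
\begin{proof}
As $C$ is real, Lemma~\ref{dC} reduces the claim to $TC_{r,s}=0$. This
follows from (\ref{C}) and Lemma~\ref{ident}, except for
$\gamma=C_{1,m-1}$, $p=m$. We know that $\gamma$ is holomorphic, and that it
is a multiple of $\del_+\del_-u_{0,m}$. Where $\rho\ne0$ we have $u_{0,m}=0$,
so we may assume $\rho=0$. The tensor $R_a{}^dW_{1,m-2}$ is a non--zero
multiple of $\iota^d\n_a\gamma$. Its divergences are multiples of
$\iota^d\n^a\n_a\gamma=0$ and of $\n_a\del_-\gamma=0$. So $\n_a\gamma=0$ by
Lemma~\ref{div}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanish}]
It remains to show that $\Th1=0$ on a ball where $\k$ is irreducible, when
$p<m$ is odd. Such a $\k$ fixes no non--zero form of odd degree less than
$m$. Hence $u_{3,0}=0$, $W_{2,0}=0$, and $C_{r,s}=0$ for $r+s>1$.

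By (\ref{table}), the form $\sigma=N_{2,0}$ satisfies $\n_a\sigma=0$ and
$\n^d\sigma=-\theta^d\we C_{1,0}$, and $C_{1,0}$ is a multiple of
$\del S_{0,0}$. Suppose that $\n_aC_{1,0}\ne0$ on an open set. Then
Lemma~\ref{rank2} applies. By Corollary~\ref{F}(a), $\eta=u_{1,0}$ is killed
by $\rho$, so $\eta|_D=0$. But $\n_a\eta=\iota_aE_{2,0}$, and $E_{2,0}$ is a
non--zero multiple of $\sigma$. Hence $\eta(\beta_{12})$ and
$\eta(\beta_{21})$ are both non--zero, which contradicts that lemma. So
$C_{1,0}$ is parallel, by Lemma~\ref{dC}, and $C=0$.

Now $W_{1,1}$ is holomorphic and $\n_aW_{1,1}=(1-p)\Th1_a$. If $\rho=0$ we
conclude by Lemma~\ref{tools}(ii). If $g$ is locally symmetric, $\rho$ is
invertible and $u_{1,0}=0$. By Berger's list we may thus assume that the
holonomy is ${\rm U}(m)$. The components of $A$ and $B$ at white points
other than $(1,1)$ are parallel, so they vanish, except at $(0,0)$.

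We view $(1,1)$--forms as endomorphisms of $V$. Since $u$ is real,
$S_{1,1}=\pm W_{1,1}^*$. Since $p<m$, the form $E_{1,1}$ is a combination of
$S_{1,1}$ and $W_{1,1}$ with non--zero coefficients. By (\ref{comp}),
suitable non--zero constant multiples $\xi$, $\Phi$, $w$ of $u_{0,1}$,
$W_{1,1}$, $u_{1,2}$ are holomorphic and satisfy
\begin{align*}
\n\xi&=\Phi+\kappa\Psi+c\,\id,\\
\n_aw_b^{ec}&=\delta_a^e\Psi_b^c-\delta_a^c\Psi_b^e
-\tfrac1{m-1}(\delta_b^e\Psi_a^c-\delta_b^c\Psi_a^e),
\end{align*}
where $\Psi=\Phi^*$, $\tr\Phi=0$, and $\kappa>0$ and $c$ are constants. We
have to show that $\Phi=0$. Put $\eta=\bar\xi$. The conjugate of the Ricci
identity for $\xi$ is
\begin{equation}\label{dphi}
\kappa\,\n_a\Phi_b^c=-R_{ab}^{cd}\eta_d .
\end{equation}
In particular $\eta\circ\rho=0$. Moreover
$(R_a{}^d\Phi)_b^c=-\n^d\n_a\Phi_b^c$ is symmetric in $a,b$, which means
\begin{equation}\label{sym}
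R(\Phi a,b)=R(a,\Phi b).
\end{equation}
Put $H=[\Psi,\Phi]$. The Lie derivative
$\mathcal L_\xi\Phi=\n_\xi\Phi-\kappa H$ is holomorphic, and Hermitian by
(\ref{dphi}). Hence it is parallel. It is also trace--free, so
$\n_\xi\Phi=\kappa H$.

Let $m'=m-1-\frac1{m-1}$. Contracting $a$ with $e$ in the Ricci identity for
$w$ gives
$$R_{ab}^{df}w_f^{ac}-\rho_f^dw_b^{fc}=m'\,\n^d\Psi_b^c .$$
Contracting with $\eta_d$ and using (\ref{dphi}), we get
$(\n_b\Phi_a^f)\,w_f^{ac}=-m'H_b^c$. Hence the holomorphic vector field
$\zeta^c=\Phi_e^bw_b^{ec}$ has derivative
$$Q:=\n\zeta=(1-m')\Psi\Phi+(m-1)\Phi\Psi-\tr(\Phi\Psi)\,\id .$$
This is Hermitian. As in (\ref{dphi}), it follows that
$\n_aQ_b^c=-R_{ab}^{cd}\bar\zeta_d$. By (\ref{sym}),
$\n_{\Phi\xi}Q=(\n_\xi Q)\Phi$ and $\n_{\Phi\xi}\Phi=\kappa H\Phi$. Since
$\n_a\Psi=0$, this says
$$(m-1)H\Phi\Psi-\tr(H\Phi\Psi)\,\id=(m-1)H\Psi\Phi-\tr(H\Psi)\,\Phi .$$
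Take the trace and use $\tr(H\Phi\Psi)=-\frac12\tr H^2$. We obtain
$(m-2)\,\tr H^2=0$, so $\Phi$ is normal. Differentiating $[\Psi,\Phi]=0$
shows that $\n_a\Phi$ commutes with $\Psi$, hence with $\Phi$. So the
eigenspaces of $\Phi$ are generically parallel. As $\k$ is irreducible and
$\tr\Phi=0$, we get $\Phi=0$.
\end{proof}

\section{Degree two}

For $p=2$ the tensor $\Th2$ need not vanish. Let $Z^{4k}$ be a
hyperk\"ahler manifold with complex structures $I_i$ and K\"ahler forms
$\omega_i$. Suppose that $K$ is a vector field with $I_iK=df_i$, that $\n K$
has no zeros, and that $H$ is a section of $\spl(k)\subset\Lambda^2$ with
\begin{equation}\label{TN}
\n_XH=X\we K+\textstyle\sum I_iX\we I_iK .
\end{equation}
Then $K$ is a triholomorphic Killing field, and $H+\sum f_i\omega_i$
satisfies (\ref{tw}) with $A=\sum\omega_i\we I_iK$ and $B=K$. If $k=1$, the
form $H+2\sum f_i\omega_i$ has covariant derivative $-4*(X\we K)$. So it is
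a Killing form, and remains one on any product $Z\times M_0$.

\begin{ede}
A {\em Taub--NUT form} is a form $H+\sum f_i\omega_i$ on $M=Z$, for
$k\ge2$, or a form $H+2\sum f_i\omega_i$ on $M=Z\times M_0$, for $k=1$.
\end{ede}

All triples $(Z,K,H)$ will be determined in Section~\ref{quot}.

\begin{epr}\label{two}
Let $p=2$ and $\Th0=0$. Generically on the set where $\Th2\ne0$, the form
$u$ is a sum of conical forms and Taub--NUT forms.
\end{epr}
\begin{proof}
Write $u=\bar\pi+\phi+\pi$, where $\pi=u_{0,2}$ and the $(1,1)$--part $\phi$
is a skew--Hermitian endomorphism. The forms $\pi$ and $A_{0,3}$ are fixed by
$\k$, and $\n^d\pi=\iota^dA_{0,3}$. By Proposition~\ref{prol},
$$\n_XB=X\es\hat C,\qquad\n_XA=-X\we\hat C+\Sigma_X,$$
where $\hat C=C+\frac12\Xi$ and $\Sigma_a$ is of type $(1,2)$. By
(\ref{ricci}), $\Sigma_{ab}^{dc}$ is symmetric in $a,b$, and
$R_a{}^du=\iota^d\Sigma_a-\iota_a\bar\Sigma^d$. The part of the last
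equation which is symmetric in the lower indices gives
\begin{equation}\label{Sigma}
\phi\,.\,R=0,\qquad
2\Sigma_{ab}^{dc}=R_{ab}^{de}\phi_e^c-R_{ab}^{ce}\phi_e^d ,
\end{equation}
where the dot is the action as a derivation. So $\phi$ preserves each
$V_i$, and $\Sigma$ is a sum of tensors
$\Sigma_i\in S^2V_i^*\otimes\Lambda^2V_i$, $i\ge1$.

We make one observation for later use. Suppose that the component
$\pi_1\in\Lambda^2V_1$ of $\pi$ is non--zero, and let $\tilde\n$ be the
induced connection on $V_1$. Then $\k_1=\spl(V_1)$, and the invariance of
$A_{0,3}$ shows that $\tilde\n^d\pi_1$ is proportional to $\pi_1$. The
endomorphism $\pi_1\bar\pi_1$ of $V_1$ is scalar. Differentiating it, we see
that {\it $\tilde\n_X\pi_1$ is proportional to $\pi_1$ for all $X$}.

\smallskip
{\it The irreducible case.} Generically $\pi\ne0$, so $\pi$ spans a flat
parallel line bundle. Thus $M$ is locally hyperk\"ahler, with $m=2k\ge4$.
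As $\phi$ normalizes $\k=\spl(k)$, we have $u=H+\sum f_i\omega_i$ with
$H\in\spl(k)$. Put $K=B$ and $A'=A-\sum\omega_i\we I_iK$. Then
$X\es A'\in\spl(k)\oplus\spl(1)$ for all $X$. The $(0,2)$--part of this
condition shows that $A'$ has no $(0,3)$--part, and that its $(1,2)$--part
is $\alpha\we\pi$ for some $\alpha$. The $(1,1)$--part then says that all
endomorphisms $\alpha\otimes b$, $b\in V$, lie in
$\spl(2k,\CM)\oplus\CM\,\id$. For $k\ge2$ this forces $\alpha=0$. Hence
$A'=0$, which gives (\ref{TN}) and $df_i=I_iK$. Generically $\n K\ne0$,
because $\Th2\ne0$.

\smallskip
{\it The reducible case: reduction to $B=0$.} Since $B$ is a Killing field,
$\n_X\hat C=\pm R_{X,B}$. For $e_a\in V_i$, $e_c\perp V_i$ and $i\ge1$,
consider
\begin{equation}\label{cod}
\n_c\Sigma_a-\n_a\Sigma_c=\theta_a\we\n_c\hat C-\theta_c\we\n_a\hat C .
\end{equation}
By (\ref{szabo}), the only term with a component in
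$T_i^\perp\we\Lambda^2T_i$ is the last one. Hence $\hat C$ is parallel.

Suppose $\hat C\ne0$. Let $Y$ be the projection onto $\ker\hat C$ of the
contraction of $A$ with $\hat C$. Each $T_i$, $i\ge1$, is contained in or
orthogonal to $\ker\hat C$, so $\Sigma$ does not contribute to $\n Y$. Thus
the derivative of $(B,Y)$ is parallel and injective. By Lemma~\ref{cone} we
can subtract a conical form and assume $\hat C=0$.

Now $B$ is parallel, and so is $B\es A$. If $B=df\ne0$, the derivative of
$(B\es u,f)$ is parallel and injective, and we can subtract $\xi\we B$.
Neither step changes $\Sigma$. So we may assume $B=0$. Then
$\n_a\n_b\pi=\Sigma_{ab}$, and $\n_c\Sigma_{ab}$ is totally symmetric.

\smallskip
{\it The reducible case: splitting.} Suppose $\Sigma_1\ne0$. In this
paragraph and the next two, tensors are restricted to $V_1$. Let
$\mathcal Q\subset S^2V_1^*$ be the span of the components $R^{cd}$, and put
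$$\mathcal J=\{G:R(Ga,b)=R(a,Gb)\},\qquad
\mathcal Z=\{G\in\mathcal J:\mathcal QG\subset\mathcal Q\}.$$
The forms in $\mathcal Q$ have no common kernel. Therefore $\mathcal Z$
commutes with $\mathcal J$ and is an algebra. By (\ref{Sigma}), the action
of $\phi$ preserves $\mathcal Q$ and $\mathcal J$, but $\phi\notin\mathcal J$.
For $t\in V_1^\perp$ put $\alpha=\n_t\phi$, and let $\Gamma_ta$ be the
$V_1$--component of $\n_at$. The Bianchi identity gives
$\n_tR=-R(\Gamma_t\cdot,\cdot)$, so $\Gamma_t\in\mathcal J$. The Killing
equation $(\n_t\phi)a=-(\n_a\phi)t$ and the derivative of $\phi\,.\,R=0$ give
\begin{equation}\label{alpha}
\alpha=\phi\Gamma_t-\Gamma_{\phi t},\qquad
\alpha\,.\,R=R(G\cdot,\cdot),\qquad G=[\phi,\Gamma_t]\in\mathcal J .
\end{equation}

Insert (\ref{Sigma}) in $\n_t\Sigma_{ab}=\n_a\Sigma_{tb}$. This shows that
$R_{ab}^{de}\alpha_e^c$ is symmetric in $c,d$, i.e.~$\alpha^*\in\mathcal J$.
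The conjugate of the second equation (\ref{alpha}) shows that
$\alpha^*.\,R\in\mathcal Q\otimes S^2V_1$, so $\alpha^*\in\mathcal Z$. Hence
$[\alpha^*,\alpha]=[\alpha^*,\phi]\Gamma_t$ commutes with $\alpha^*$. So
$\tr[\alpha^*,\alpha]^2=0$ and $\alpha$ is normal. Being a polynomial in
$\alpha^*$, it lies in $\mathcal Z$, and by (\ref{alpha}) so does $G$. Thus
$G=[\phi,\Gamma_t]$ commutes with $\Gamma_t$, and is therefore nilpotent. By
(\ref{alpha}), a power of the derivation $\alpha$ kills $R$. As $\alpha$ is
semisimple, we get $\alpha\,.\,R=0$ and $G=0$.

Together with $\alpha,\alpha^*\in\mathcal J$, this shows that $R$ splits
along the eigenspaces of $\alpha$. So $\alpha$ is scalar. If $\phi t=\nu t$,
then $\alpha=(\phi-\nu)\Gamma_t$, and $\alpha\ne0$ would give
$\phi=\nu+\alpha\Gamma_t^{-1}\in\mathcal J$. Hence $\alpha=0$ for all $t$.

Thus $A(t,a,\bar b)=0$ for $a,b\in V_1$. By conjugation and (\ref{szabo}),
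$\n_b\pi$ has no component in $V_1\we V_1^\perp$, for any $b\in V$. It
follows that $\Sigma_1=\tilde\n\tilde\n\pi_1$. So generically $\pi_1\ne0$,
and by our observation $\Sigma_1=q\otimes\pi_1$ with $q\in S^2V_1^*$. When
the indices are lowered with $\bar\pi_1$, the tensor $R_1$ is totally
symmetric. Skew--symmetrizing (\ref{Sigma}) in $b,c,d$ then gives
$q_a\we\bar\pi_1=0$. Hence $\dim V_1=2$.

The conjugate of (\ref{Sigma}) now says that $R(\phi a,b)-R(a,\phi b)$ is a
non--zero multiple of $\bar\pi_1(a,b)\,\bar q$. This expression vanishes on
the image of $\Gamma_t$, because $\Gamma_t$ and $\phi\Gamma_t=\Gamma_t\phi$
lie in $\mathcal J$. So $\Gamma_t=0$, and $\n_a$ preserves $V_1^\perp$. As
$\n_a\pi$ has no mixed component, $\n_a$ preserves $V_1$ as well.

So $V_1$ is tangent to a 4--dimensional hyperk\"ahler factor $Z$. The
component of $u$ in $\Lambda^2T_1$ is constant along the other factor, since
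$\n u$ is totally skew and $u$ has no mixed component. It is thus a Killing
form on $Z$. Writing its derivative as $-4*(X\we K)$ and separating
self--dual and anti--self--dual parts, we see that it is a Taub--NUT form.
After all such forms are subtracted we have $\Sigma=0$, and the remainder is
conical.
\end{proof}

\section{The middle dimension and the classification}

Following \cite{ms} and \cite{ns}, we call $\psi\in\Gamma(P^{1,m-1})$ a
{\it special $m$--form} if
$$\n_a\psi=0,\qquad\n^a\psi=\e^a\tau$$
for some $(0,m-1)$--form $\tau$. Its real part is a twistor form. We use
\cite[Thm.~1.1]{ns}, which says the following. If $\bdel\tau$ is not
identically zero, then either $g$ is Ricci--flat with a cone vector field
$\xi$, and up to parallel forms $\psi=\xi^{1,0}\we(\xi\es\Omega)$ for a
parallel $(0,m)$--form $\Omega$; or generically $g$ is given by the Calabi
ansatz over a K\"ahler--Einstein base, with $\chi=z(c_1z^m+c_2)$, $c_1\ne0$,
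and $\psi=\frac z\chi\,\del z\we\tau$, where $\tau$ is $z^m$ times the
canonical $(0,m-1)$--form of this construction. In the first case
${\rm Re}\,\psi$ is conical. In the second case we call it a
{\it Calabi form}. The remaining case gives nothing new.

\begin{epr}\label{special}
If $\psi$ is a special $m$--form with $\bdel\tau=0$, then $\tau$ is
parallel and ${\rm Re}\,\psi$ is conical.
\end{epr}
\begin{proof}
By Lemma~\ref{ident}, $\tau=\bdel_-\psi$ is holomorphic and $\del_-\tau=0$.
Identify $P^{1,m-1}$ with $S^2V^*\otimes\Lambda^mV$ and $P^{0,m-1}$ with
$V^*\otimes\Lambda^mV$. After rescaling $\tau$,
\begin{equation}\label{sp}
\n^d\psi_{bc}=\delta_b^d\tau_c+\delta_c^d\tau_b,\qquad\n_a\tau_b=\Xi_{ab},
\end{equation}
with $\Xi$ symmetric. Suppose that $\Xi$ and $\tau$ have no zeros on some
open set. The Ricci identity for $\tau$ shows that $\rho_a^d\tau_b$ is
symmetric in $a,b$. So if $\tau$ is proportional to $\theta^1$, then
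$\rho=\lambda\,\theta^1\otimes e_1$. The Ricci identity for $\psi$ is
$$R_{ab}^{de}\psi_{ec}+R_{ac}^{de}\psi_{eb}
=\rho_a^d\psi_{bc}-\delta_b^d\Xi_{ac}-\delta_c^d\Xi_{ab}.$$
Its trace in $a,d$ is $2\Xi_{bc}=\lambda(1-\delta_b^1-\delta_c^1)\psi_{bc}$.
So $\lambda\ne0$, and $\Xi_{1\mu}=0$ for $\mu>1$. Permuting $a,b,c$ we solve
for the first term:
$$2R_{ab}^{de}\psi_{ec}=\rho_a^d\psi_{bc}+\rho_b^d\psi_{ac}-\rho_c^d\psi_{ab}
-2\delta_c^d\Xi_{ab}.$$
After multiplication by $\psi_{df}$ this must be symmetric in $c,f$. For
$\mu,\nu>1$, the choices $(a,b,c,f)=(1,\mu,\nu,1)$ and $(1,1,\nu,1)$ give
$\psi_{11}\psi_{\mu\nu}=\psi_{11}\psi_{1\nu}=0$.

Hence on a smaller open set either $\psi$ is proportional to
$\theta^1\otimes\theta^1$, or $\psi_{11}=0$. In the first case
$\n^d\psi$ is proportional to $\theta^1\otimes\theta^1$ too, since $\tau$ is
holomorphic. In the second case $\n^1\psi_{11}=0$, since $\Xi_{1\mu}=0$
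means that $\n^1e_1$ is proportional to $e_1$. Both contradict (\ref{sp}).
\end{proof}

\begin{epr}\label{global}
If all $\Th s$ vanish on $M$, then $u$ is globally the sum of a conical
form, a form of Hamiltonian type (if $p$ is even), and the real part of a
special $m$--form (if $p=m$).
\end{epr}
\begin{proof}
Suppose first that the restricted holonomy is reducible. By (\ref{curv}),
$$R_a{}^du_{1,1}=(\theta^d\we\iota_a-\theta_a\we\iota^d)\,\Xi,\qquad
R_a{}^du_{1,m-1}=\e^d\iota_a\Xi ,$$
for the respective forms $\Xi$. These expressions vanish when $e_a$ and $e_d$
lie in different summands of a $\k$--invariant splitting of $V$. So the
first $\Xi$ is $\su(m)$--invariant, hence zero. The second vanishes because
$\e^d\iota_a\Xi$ corresponds to the symmetric product of $\theta^d$ and
$\Xi_a$. Thus (\ref{flat}) holds. Now $\del_+E_{0,1}=0$, so (\ref{C}) gives
$\del_+C_{0,0}=0$. For $p=m$, equation (\ref{lap}) applied to $W_{0,m-1}$
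gives $\del_-C_{0,m}=0$. With Lemma~\ref{Cpar} we see that $C$ is parallel,
and $u$ is conical.

Suppose now that the restricted holonomy is irreducible. By
Lemma~\ref{cone}, any tensor with non--zero parallel derivative provides a
vector field with $\n\xi=\id$. Each black point other than $(0,0)$, $(0,m)$,
$(m,0)$ has a white neighbour other than $(0,1)$, $(1,0)$ and, if $p=m$,
other than $(0,m-1)$, $(m-1,0)$. At such a neighbour the derivative of $A$
is parallel, by Lemma~\ref{Cpar}, and it contains the component of $C$ at
the black point, by (\ref{table}). After subtracting a conical form we may
therefore assume that only $C_{0,0}$, $C_{0,m}$ and $C_{m,0}$ are non--zero.

Then all $S_{r,s}$, $W_{r,s}$, and all $A_{r,s}$ with $j=0$, are parallel,
except for
\begin{equation}\label{four}
W_{0,1},\ S_{1,0}\qquad\hbox{and, if }p=m,\qquad W_{0,m-1},\ S_{m-1,0}.
\end{equation}
Let $A_0,B_0$ be the parallel forms obtained from $A,B$ by setting these
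four equal to zero. At a black point other than
\begin{equation}\label{exc}
(0,0),\quad(1,1),\quad(1,m-1),\quad(m-1,1),
\end{equation}
$\n_Xu_{r,s}$ is the corresponding component of $X\es A_0+X\we B_0$. If one
of these derivatives is non--zero, we get $\xi$ and subtract
$\xi\es A_0+\xi\we B_0$. If all of them vanish, (\ref{comp}) shows that the
components of $A_0$ and $B_0$ vanish, except possibly at $(1,2)$ and $(2,1)$
when $p=m=4$. In that case the holonomy group contains $-1$, so there are no
parallel 3--forms. Thus we may always assume $A_0=B_0=0$. After subtracting
a parallel form, $u$ has components only at the points (\ref{exc}).

By (\ref{comp}), $u_{1,m-1}$ is now a special $m$--form, and we subtract it
together with its conjugate. What remains is $u=L^ku_{0,0}+L^{k-1}u_{1,1}$,
with $p=2k$, $W_{1,0}=S_{0,1}=0$ and $A=L^k\alpha$ for a 1--form $\alpha$.
Since $dA=0$ and $k\le m-2$, we can locally write $\alpha=-\frac mp\,df$. For
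$\psi=u_{1,1}+Lf$, equations (\ref{comp}) become
$$\n_a\psi=m\,\del f\we\theta_a,\qquad\n^a\psi=m\,\theta^a\we\bdel f,\qquad
du_{0,0}=-\tfrac{m-p}p\,df .$$
So $\psi$ is a constant multiple of a Hamiltonian 2--form, and $u$ differs
from $L^{k-1}(\psi-\frac mpLf)$ by a constant multiple of $\omega^k$.
\end{proof}

We can now state the main result.

\begin{ath}\label{main}
Let $(M,g,J)$ be a connected K\"ahler manifold of complex dimension
$m\ge3$, and let $2\le p\le m$. A real $p$--form $u$ is a twistor form if
and only if, near every point of a dense open subset of $M$, it is a sum of
\begin{itemize}
\item conical forms,
\item forms of Hamiltonian type, LeBrun forms and Burns forms, if $p$ is even,
\item Calabi forms, if $p=m$,
\item Taub--NUT forms, if $p=2$.
\end{itemize}
If $p<m$ is odd, every twistor $p$--form is conical on all of $M$. The
twistor forms of degree $2m-p$ are the Hodge duals of those of degree $p$.
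\end{ath}
\begin{proof}
All the forms listed are twistor forms, so the condition is sufficient by
continuity. Conversely, let $u$ be a twistor form. If $p$ is odd, or on an
open set where $\Th0=0$, Propositions~\ref{vanish}, \ref{two},
\ref{global} and~\ref{special}, together with the result quoted from
\cite{ns}, write $u$ generically as a sum of conical, Hamiltonian type,
Calabi and Taub--NUT forms. For odd $p<m$, Propositions~\ref{vanish}
and~\ref{global} give the global statement.

Where $\Th0\ne0$ we apply Proposition~\ref{theta0}. In case (i) we subtract
a LeBrun form and are in the previous situation. In case (ii) the previous
situation applies to $u_-=z^{-p-1}u$ and the metric $g_-$. By (\ref{null}),
this metric has $\k=\mathfrak u(m)$. So it carries no Taub--NUT forms, and
its conical forms are constant multiples of powers of its K\"ahler form. It
carries no Calabi forms either. Indeed, by (\ref{null}) the constant
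$-c_0/2$ would have to equal, at every point, one of the two eigenvalues
(\ref{calabi}) of the profile $z(c_1z^m+c_2)$, and these are non--zero
multiples of $z^{m-1}$. Hence $u_-$ is of Hamiltonian type and $u$ is a
Burns form.
\end{proof}

\section{Twistor forms on hyperk\"ahler quotients}\label{quot}

In this section we solve equation (\ref{TN}). We regard tangent spaces as
right $\HM$--modules, and elements of $\spl(k)$ as skew--Hermitian
matrices. The equation then reads $\n_XH=KX^*-XK^*$.

Choose an invertible $H_0\in\spl(k)$, a vector $K_0\in\HM^k$ and a real
number $\nu\ne0$. Consider the orthogonal sum $\HM^k\oplus v\HM$ with
$v^*v=\nu$. Extend $H_0$ by zero, and put $e=K_0+v/\nu$. Let $\Gamma$ be the
skew--Hermitian endomorphism with $\Gamma e=0$ whose compression to $\HM^k$
is $H_0^{-1}$. Then $e^*v=1$ and $H_0\Gamma=\id-ev^*$. The triholomorphic
Killing field $\tilde K=\Gamma x+v$ has a moment map proportional to
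$$\mu(x)=x^*\Gamma x+x^*v-v^*x .$$
Let $Z$ be the hyperk\"ahler quotient \cite{hklr} of $\mu^{-1}(0)$ by the
flow of $\tilde K$, near $x=0$. Its tangent spaces are the spaces
$(\tilde K\HM)^\perp$, so it is Riemannian for either sign of $\nu$. Its
Levi--Civita connection is the projection of the flat one.

The tensor $H=H_0+ex^*-xe^*$ satisfies
$$H\tilde K=e\,\mu(x),\qquad
[\Gamma,H]=e\tilde K^*-\tilde Ke^*=\n_{\tilde K}H .$$
So it is horizontal on $\mu^{-1}(0)$ and invariant under the flow, and it
descends to $Z$. The translation $e$ descends to a triholomorphic Killing
field $K=e-\tilde K/|\tilde K|^2$. Projecting the flat derivative
$eX^*-Xe^*$ of $H$ gives (\ref{TN}). At the origin $H=H_0$, $K=K_0$ and
$\n K=-H_0^{-1}/\nu$.

\begin{epr}
Every solution $(Z,K,H)$ of (\ref{TN}), with $K$ a triholomorphic Killing
field and $\n K\ne0$, is locally isomorphic to one of these quotients.
\end{epr}
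\begin{proof}
Put $G=\n K\in\spl(k)$. The Ricci identity is
$[R_{X,Y},H]=[G,XY^*-YX^*]$. Identify $\spl(k)\otimes\CM$ with $S^2\CM^{2k}$
using the symplectic form $\Omega$. The curvature is then a totally
symmetric 4--tensor $\mathsf r$. Suitably normalized, it satisfies
$$\mathsf r(Hb,a,a,a)+\mathsf r(Ha,b,a,a)=\Omega(a,b)\,\Omega(Ga,a).$$
Taking $b=a$ and polarizing shows that the second term is $-\frac13$ times
the first. Hence $H$ is invertible. For the polynomials
$\mathsf r(a,a,a,a)$, $\mathsf g=\Omega(Ga,a)$ and
$\mathsf h=\Omega(H^{-1}a,a)$, the equation becomes
$d\mathsf r=-3\mathsf g\,d\mathsf h$. So $d\mathsf g\we d\mathsf h=0$, which
gives $G=\kappa H^{-1}$ and $\mathsf r=-\frac32\kappa\mathsf h^2$ with
$\kappa\ne0$ real.

The curvature is thus a universal smooth function of $H$ and $G$. Along a
geodesic, in a parallel frame, $(H,K,G)$ satisfies a universal system of
ordinary differential equations, because $\n_XG=R_{X,K}$. By Cartan's
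theorem on the determination of the metric by the curvature, the germ of
$(Z,K,H)$ is determined by the values of $H$, $K$ and $\kappa$ at one point.
The construction above realizes all such values.
\end{proof}

If $\nu>0$, the flow of $\tilde K$ is a screw motion with non--zero
translational part along $e$. It acts freely and properly on Euclidean
space, so the full quotient is complete. The formula for $\mathsf r$ shows
that its holonomy is ${\rm Sp}(k)$. For $k=1$ this is the Taub--NUT metric,
and for equal rotation angles it is the Taubian--Calabi metric \cite{grg}.

\begin{ecor}
For every $k\ge2$ there are complete manifolds with holonomy ${\rm Sp}(k)$
carrying a twistor 2--form whose $(2,0)$--part is not parallel. Such a form
is not the sum of a parallel form and a form of Hamiltonian type.
\end{ecor}

\section{Concluding Remarks}

Let us indicate how the description in \cite{ms} follows from the present
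one. Suppose that $M$ is compact and $p$ is even. By Corollary~\ref{F} and
Lemma~\ref{gamma}, the form $\gamma=\del_+u_{2,0}$ satisfies $R\gamma=0$,
and $\n_a\gamma=0$ by Lemma~\ref{ident}. Integration by parts shows that
$\gamma$ is parallel. Being $\del$--exact, it vanishes. Since
$R_a{}^au_{2,0}=0$, the same argument shows that $u_{2,0}$ is parallel.
Hence $\Th0=\Th2=0$. So in every degree Proposition~\ref{global} applies,
and conical forms on a compact manifold are parallel.

Completeness is not a substitute for compactness in even degree. Besides
the examples of Section~\ref{quot}, one can take for $g_-$ the
Fubini--Study metric. Then $g$ is a complete metric on the complement of a
point in $\CM P^m$, and it carries Burns forms in every even degree
$2\le p\le m$. In odd degree $3\le p<m$ the situation is different. A
complete manifold with a vector field satisfying $\n\xi=\id$ is flat. So by
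Theorem~\ref{main}, twistor forms of these degrees are parallel on every
complete K\"ahler manifold whose universal cover has no Euclidean factor.

Two questions are not answered here. In even degree, Theorem~\ref{main} is
local and holds on a dense open set, and we have not classified the complete
manifolds which carry LeBrun or Burns forms. The case $m=2$ is not covered
at all. There the classification of twistor 2--forms includes that of
ambik\"ahler structures, and it is listed as open in \cite{ns} even for
compact surfaces.

\end{document}
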